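# A short computation of the bi-Hamiltonian cohomology of semisimple pencils

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Carlet, Kramer and Shadrin on the bi-Hamiltonian cohomology of a semisimple Poisson pencil of hydrodynamic type. That theorem contains both the classification of deformations by central invariants and the absence of obstructions. We restrict the complex to $N$ curves, on which the spectral parameter equals a canonical coordinate, and find there the Gelfand–Fuks cohomology of vector fields on the line. The proof treats all bidegrees at once. It therefore also determines the groups of differential degree at least two that were left open.

## 1. Introduction

### Setting

As in [CKS], let $U\subset\mathbb R^N$ be a convex open set on which $u^i\ne u^j$ for $i\neq j$. Put $\mathcal O=C^\infty(U)$ and $\partial_i=\partial/\partial u^i$, and let $I_i$ be the interval $u^i(U)$. We do not use the summation convention.

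Consider the supercommutative algebra
$$\hat{\mathcal A}=\mathcal O\big[u^{i,s}\ (s\ge1),\ \theta_i^s\ (s\ge 0)\big],\qquad \theta_i=\theta_i^0,$$
with $u^{i,s}$ even and $\theta_i^s$ odd. It is graded by the number $p$ of $\theta$'s and by the *degree* $d$, where $\deg u^{i,s}=\deg\theta_i^s=s$. We work degree by degree, so completions play no role. Let $\partial$ be the total derivative and let $\int:\hat{\mathcal A}\to\hat{\mathcal F}=\hat{\mathcal A}/\partial\hat{\mathcal A}$ be the projection.

In canonical coordinates, a semisimple Poisson pencil of hydrodynamic type is determined by nowhere vanishing functions $f^1,\dots,f^N\in\mathcal O$. With
$$z_i=u^i-\lambda,\qquad g^i=z_if^i,\qquad \ell_{ij}=\partial_if^j/f^j,$$
it is the bivector
$$P_2-\lambda P_1=\frac12\int\Big(\sum_i g^i\theta_i\theta_i^1+\sum_{i,j}g^i\ell_{ij}\,u^{j,1}\theta_i\theta_j\Big),\tag{1}$$
whose Schouten square is assumed to vanish [CPS, §2.2]. Put $d_a=[P_a,\cdot\,]$. The bi-Hamiltonian cohomology is
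$$BH^p_d=\big(\hat{\mathcal F}^p_d\cap\ker d_1\cap\ker d_2\big)\big/\,d_1d_2\hat{\mathcal F}^{p-2}_{d-2}.$$

### Known results

Liu and Zhang [LZ1] and Dubrovin, Liu and Zhang [DLZ] proved that $BH^2_3\cong\bigoplus_iC^\infty(I_i)$, the space of central invariants, and that $BH^2_d=0$ for $d=2$ and $d\geq4$. Liu and Zhang [LZ2] lifted the problem from functionals to densities. Using this lift, Carlet, Posthuma and Shadrin proved that the obstruction groups $BH^3_{\ge5}$ vanish [CPS], and they computed all groups for $N=1$ [CPS2].

The strongest general result known to us is the main theorem of Carlet, Kramer and Shadrin. See [LW] for a recent account of its role.

**Theorem** ([CKS, Theorems 2.10 and 2.14]). *One has $BH^2_3\cong\bigoplus_i C^\infty(I_i)$. For every other $(p,d)$ with $d\ge2$, the group $BH^p_d$ vanishes if $p<d$, or $p>d+N$, or $d>\max(3,N)$, or $(p,d)=(2,2)$.*

For $N\ge2$, the remaining groups with $d\geq 2$ are listed in [CKS] as unknown.

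### What is new

We prove the following statement, which contains the theorem above.

**Theorem 1.** *Let $d\ge2$. Then $BH^p_d=0$ for all $p$ unless $d=3$, and*
$$BH^p_3\cong\bigoplus_{i=1}^NC^\infty(I_i)\otimes\Lambda^{p-2}\mathbb R^N .$$

Negative exterior powers are zero. For $p=2$ we also show that the isomorphism is given by the explicit formula for the central invariants in [DLZ], which the argument of [CKS] does not recover.

The proof in [CKS] uses four numbered spectral sequences and several auxiliary ones. It also uses a long expanded formula for one component of the differential, a conjugation of that component, and separate arguments for $p=d$ and for $(p,d)=(3,2)$.

We keep only the first filtration, which comes from [CPS]. Everything after it is replaced by three observations.

1. After truncation in $\lambda$, Lagrange interpolation writes the first page as a sum of spaces of forms along the hyperplanes $u^i=\mathrm{const}$.
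2. One Poincaré lemma restricts this sum to $N$ curves.
3. On each curve the differential no longer depends on the pencil, and one Cartan homotopy computes its cohomology.

The homotopy in the third observation is that of Gelfand and Fuks [GF]. The weights it produces also occur in [CPS, CKS], and our element $\eta^0$ is a multiple of the element $\tilde\theta^0_i$ of [CKS]. We assume no cohomological result from any of these papers.

## 2. The differential

We use the standard formalism of [LZ2, §§2–3]. A bivector $P$ defines an odd derivation $D_P$ of $\hat{\mathcal A}$ that commutes with $\partial$ and satisfies $D_Pu^i=\delta P/\delta\theta_i$ and $D_P\theta_i=\delta P/\delta u^i$. One has $[P,\int a]=\int D_Pa$, and $D_P^2=0$ when $[P,P]=0$. Also $\ker\partial=\mathbb R$.

Let $A=\hat{\mathcal A}[\lambda]$, with the differential $D=D_{P_2}-\lambda D_{P_1}$ of bidegree $(1,1)$. The *$u$-degree* of a monomial is its number of factors $u^{j,s}$ with $s\ge1$. Put
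$$\omega^i=g^i\theta^1_i,\qquad \xi_i=\tfrac12\Big(f^i\theta_i-\sum_jg^j\ell_{ji}\theta_j\Big),\qquad \beta_{ij}=\tfrac12(\ell_{ij}\theta_j+\ell_{ji}\theta_i).$$
The variational derivatives of (1) are
$$
\begin{aligned}
Du^i&=g^i\theta_i^1+u^{i,1}\xi_i+g^i\sum_ju^{j,1}\beta_{ij},\\
D\theta_i&=\xi_i\theta_i^1+\sum_j\beta_{ij}\,g^j\theta_j^1+(\text{terms of positive $u$-degree}).
\end{aligned}\tag{2}
$$
These two formulas and $D^2=0$ are all that we need about the pencil.

Theorem 1 will follow from the next statement.

**Theorem 2.** *Let $d\ge2$. Then $H^p_d(A,D)=0$ unless $d=3$, and*
$$H^p_3(A,D)\cong\bigoplus_{i=1}^NC^\infty(I_i)\otimes\Lambda^{p-3}\mathbb R^{N-1}.$$

## 3. A Poincaré lemma

Let $\Omega$ be the de Rham algebra of $U$. Let $\Omega_i=\Omega/(du^i)$ be the algebra of forms along the slices $u^i=\mathrm{const}$, with differential $d_{\rm dR}$.

The lemma below allows a perturbation that couples different $\Omega_i$. Its proof is Picard iteration with exponential weights, in the spirit of Darboux's existence theorems (see [BJK]).

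**Lemma 3.** *There are smooth curves $\sigma_i:I_i\to U$, with $u^i(\sigma_i(\mu))=\mu$, that have the following property.*

*Let $M=\bigoplus_i\Omega_i\otimes Y_i$, where the $Y_i$ are nonnegatively graded vector spaces of finite dimension in each degree. Let $\nabla=d_{\rm dR}+B$ be a differential of degree one on $M$, with $B$ linear over $\mathcal O$. Let $M'\subset M$ consist of the elements whose $0$-form component in $\Omega_i\otimes Y_i$ vanishes along $\sigma_i$ for every $i$. If $\nabla M'\subset M'$, then $(M',\nabla)$ is acyclic.*

*Proof.* **The curves.** Choose a smooth function $\phi$ on $U$ with compact sublevel sets such that $\phi-|u|^2$ is convex. For example, exhaust $U$ by compact convex polytopes $\Pi_k\subset\operatorname{int}\Pi_{k+1}$ and take $\phi=|u|^2+\sum_k\psi_k$. Here $\psi_k\geq0$ is smooth and convex, vanishes on $\Pi_k$, and is at least $k$ outside $\Pi_{k+1}$. A sum of convex functions of the affine forms defining $\Pi_k$ gives such a $\psi_k$.

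Let $\sigma_i(\mu)$ be the unique minimum point of $\phi$ on the slice $u^i=\mu$. It is smooth in $\mu$ by the implicit function theorem. Put $v_i(u)=u-\sigma_i(u^i)$. Strong convexity gives $\phi(u)\ge\phi(u-v_i)+|v_i|^2$, and hence
$$\phi(u-tv_i)\le\phi(u)-t|v_i|^2\qquad(0\le t\le1).\tag{3}$$

**The homotopy.** On the $q$-forms in $\Omega_i\otimes Y_i$, take the usual radial homotopy of each slice,
$$(K\alpha)(u)=\int_0^1(1-t)^{q-1}\,\iota_{v_i(u)}\,\alpha\big(u-tv_i(u)\big)\,dt,$$
with $K=0$ for $q=0$. Then $KM\subset M'$, and on $M'$ we have
$$\nabla K+K\nabla=1+L,\qquad L=BK+KB .$$
Thus $1+L$ is a null-homotopic chain map of $M'$, and it suffices to prove that it is bijective.

The subspace $M'$ is preserved by $L$ and closed under pointwise limits. So it is enough to show that, in each degree, the series $\sum_n(-L)^nh$ converges in $C^\infty(U)$ for every $h\in M$.

**The estimate.** In a fixed degree, $L$ is a finite sum of operators
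$$h\longmapsto v_i^k(u)\int_0^1b(t,u)\,h\big(u-tv_i(u)\big)\,dt ,$$
where $v_i^k$ is a component of $v_i$ and $b$ is a smooth matrix function. Fix a sublevel set $X$ of $\phi$ and an integer $m\ge0$. By (3), each map $u\mapsto u-tv_i(u)$ preserves $X$. For $\tau\ge1$ put
$$|h|_n=\max_{|\gamma|=n}\ \sup_X\ e^{-\tau^2\phi}\,|\partial_u^\gamma h|,\qquad \|h\|=\sum_{n=0}^m\tau^{-n}|h|_n .$$

In an $n$-th derivative of $Lh$, every term containing an $n$-th derivative of $h$ keeps the undifferentiated factor $v_i^k$. Moreover,
$$|v|\int_0^1e^{-\tau^2t|v|^2}dt\le\min\Big(|v|,\frac1{\tau^2|v|}\Big)\le\frac1\tau .$$
Together with (3), this gives
$$|Lh|_n\le C\tau^{-1}|h|_n+C\sum_{k<n}|h|_k\qquad(n\le m),$$
with $C$ independent of $\tau$. Hence $\|Lh\|\le C(m+1)\tau^{-1}\|h\|$. Taking $\tau$ large shows that the series converges uniformly on $X$ with $m$ derivatives. Since $X$ and $m$ are arbitrary, the lemma follows. ∎

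## 4. Proof of Theorem 2

Split $D=\Delta_{-1}+\Delta_0+\cdots$ by $u$-degree. The filtration by the sum of the degree and the $u$-degree is finite in each degree. The first page of its spectral sequence is the algebra $E=H(A,\Delta_{-1})$, with the differential induced by the derivation $\Delta_0$. This is the only spectral sequence in the proof of Theorem 2.

### Step 1. The first page

The answer in this step is due to [CPS]. By (2),
$$\Delta_{-1}=\sum_ig^i\kappa_i,\qquad \kappa_i=\sum_{s\ge1}\theta_i^{s+1}\frac{\partial}{\partial u^{i,s}} .$$
Write $A=R\otimes V_1\otimes\dots\otimes V_N$, where
$$\Theta=\Lambda(\theta_1,\dots,\theta_N),\qquad R=\mathcal O[\lambda]\otimes\Theta\otimes\Lambda(\theta^1_1,\dots,\theta^1_N),\qquad V_i=\mathbb R[u^{i,s},\theta_i^{s+1}:s\ge1].$$
Put $Z_i=\kappa_iV_i$. This space lies in degrees $\ge2$.

Let $n_i$ count the factors from $V_i$, and let $\kappa_i^*=\sum_{s\ge1}u^{i,s}\,\partial/\partial\theta_i^{s+1}$. Checking on generators gives the anticommutators
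$$[\kappa_i,\kappa_i^*]=n_i,\qquad[\Delta_{-1},\kappa_i^*]=z_if^in_i.\tag{4}$$

The complex $(A,\Delta_{-1})$ splits according to $(n_1,\dots,n_N)$. If $n_i,n_j>0$ for some $i\ne j$, the summand is contracted by
$$\frac1{u^i-u^j}\Big(\frac{\kappa_i^*}{f^in_i}-\frac{\kappa_j^*}{f^jn_j}\Big).$$
On the part where only $n_i$ is positive, the differential is $g^i\kappa_i$. Its image is $z_iR\otimes Z_i$. Its kernel is $R\otimes Z_i$, by (4) and because $g^i$ is not a zero divisor. Therefore
$$E=R\oplus\bigoplus_iT_i,\qquad T_i=(R/z_iR)\otimes Z_i .$$

For $j\ne i$, the element $z_j$ acts on $T_i$ as the invertible function $u^j-u^i$. So $T_i$ is exactly the kernel of multiplication by $z_i$ on $E$. Since $\Delta_0z_i=z_if^i\theta_i^1$, the Leibniz rule shows that $T_i$ is a subcomplex.

For $h\in\mathcal O$ we have $\Delta_0h=\sum_j\partial_jh\,\omega^j$, and in $E$ we have $\Delta_0\omega^j=\Delta_0^2u^j=0$. Thus $du^j\mapsto\omega^j$ defines a map of differential algebras $\Omega\to E$.

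### Step 2. Truncation and interpolation

For $n\ge0$, let $R^{(n)}\subset R$ consist, in each degree $d$, of the polynomials of degree less than $d+n$ in $\lambda$. The differential raises $d$ by one and raises the $\lambda$-degree by at most one. Hence the spaces
$$E^{(n)}=R^{(n)}\oplus\bigoplus_iT_i$$
are subcomplexes and $\Omega$-submodules, and their union is $E$.

Write $\omega^J=\prod_{j\in J}\omega^j$. Its leading coefficient in $\lambda$ is an invertible multiple of $\prod_{j\in J}\theta_j^1$. Therefore
$$E^{(n+1)}/E^{(n)}\cong\Omega\otimes\lambda^n\Theta ,$$
and $d$ corresponds to the degree of forms. By the Leibniz rule, this quotient is the de Rham complex of a flat connection on $U$. As $U$ is convex, it has no cohomology in degrees $d\geq1$. The same then holds for $E/E^{(0)}$. With $M=E^{(0)}$ we obtain
$$H_d(E)\cong H_d(M)\qquad(d\ge2).\tag{5}$$

Now put
$$W_i=\Theta\otimes\Lambda(\theta_i^1)\otimes(\mathbb R\oplus Z_i).$$
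Its part of positive degree is
$$W_i^+=\Theta\,\theta_i^1\ \oplus\ \big(\Theta\otimes\Lambda(\theta_i^1)\otimes Z_i\big).$$
We have $\omega^iW_i^+=0$ in $E$, because $(\theta_i^1)^2=0$ and $z_iT_i=0$. So multiplication defines a map
$$\bigoplus_i\Omega_i\otimes W_i^+\longrightarrow M .\tag{6}$$

**The map (6) is an isomorphism.** The second summand of $W_i^+$ accounts exactly for $T_i$, since $g^j$ is invertible on $T_i$ for $j\neq i$.

The first summands account exactly for $R^{(0)}$. Indeed, let $J$ be a nonempty set of indices. By Lagrange interpolation, the polynomials $\prod_{j\in J\setminus\{i\}}z_j$ with $i\in J$ form an $\mathcal O$-basis of the polynomials of degree less than $|J|$ in $\lambda$. Hence the elements $\omega^{J\setminus\{i\}}\theta_i^1$, for all pairs $i\in J$, form a basis of $R^{(0)}$ over $\mathcal O\otimes\Theta$.

By the Leibniz rule, the differential of $M$ becomes $d_{\rm dR}+B$ under (6), with $B$ linear over $\mathcal O$. This is the situation of Lemma 3.

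### Step 3. Restriction to the curves

Fix $i$. Define an algebra homomorphism
$$r_i:A\longrightarrow\widetilde G_i=C^\infty(I_i)\otimes\Theta\otimes\Lambda(\theta_i^1)\otimes V_i$$
by the substitution
$$u=\sigma_i(\mu),\qquad\lambda=\mu,\qquad u^{j,s}=\theta_j^s=0\quad(j\ne i,\ s\ge1).$$
Then
$$r_i(g^i)=0,\qquad r_i(g^j\theta_j^s)=0\quad\text{for all $j$ and all $s\ge1$}.\tag{7}$$
In particular $r_i\Delta_{-1}=0$, so $r_i$ induces a map on $E$. This map kills $T_j$ for $j\neq i$, and its image is $G_i=C^\infty(I_i)\otimes W_i$.

Let $S$ be the part of $\partial$ that preserves the $u$-degree. It is the $\mathcal O[\lambda]$-linear derivation that raises the index $s$ by one. Put $y^s=u^{i,s}$ for $s\ge1$, and $\eta^s=r_i(S^s\xi_i)$ for $s\ge0$. By (7), with coefficients evaluated along $\sigma_i$,
$$\eta^0=\tfrac12f^i\theta_i-\tfrac12\sum_{j\ne i}(u^j-u^i)f^j\ell_{ji}\theta_j,\qquad \eta^s=\tfrac12f^i\theta_i^s\quad(s\ge1).$$
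So the $y^s$, the $\eta^s$ and the $\theta_j$ with $j\ne i$ freely generate $\widetilde G_i$ over $C^\infty(I_i)$.

Define an odd $C^\infty(I_i)$-linear derivation $\delta$ of $\widetilde G_i$ by $\delta\theta_j=0$ for $j\ne i$ and
$$
\begin{aligned}
\delta\eta^s&=\sum_{k=0}^s\binom sk\eta^k\eta^{s+1-k},\\
\delta y^s&=2\sum_{k=1}^s\binom sk y^k\eta^{s+1-k}+\sum_{k=0}^s\binom sk y^{s+1-k}\eta^k .
\end{aligned}\tag{8}
$$

**We claim that $r_i\Delta_0=\delta r_i$ on $E$.** Both sides vanish on the subcomplexes $T_j$ with $j\ne i$. So it suffices to check the identity on the generators of the algebra $R\otimes V_i$. On $\mathcal O[\lambda]$ both sides vanish, by (7).

For the other generators, apply $\partial^s$ to (2) and take the component of the appropriate $u$-degree:
$$
\begin{aligned}
\Delta_0\theta_j^s&=S^s(\xi_j\theta_j^1)+\sum_kS^s(\beta_{jk}\,g^k\theta_k^1)&&(s\ge0),\\
\Delta_0u^{i,s}&=\sum_{k=1}^s\binom sk\sum_j(\partial_jg^i)\,u^{j,k}\theta_i^{s+1-k}+S^s(u^{i,1}\xi_i)+g^i\sum_jS^s(u^{j,1}\beta_{ij})&&(s\ge1).
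\end{aligned}
$$
By (7), $r_i$ kills the last sum in each line. The first line then gives $0$ for $j\neq i$, and gives $(2/f^i)\,\delta\eta^s=\delta\theta_i^s$ for $j=i$. The second line gives $\delta y^s$, because $r_i(\partial_ig^i)=f^i$. This proves the claim.

It follows that $(G_i,\delta)$ is a quotient complex of $E$. Under (6), the map $r_i$ kills forms of positive degree and the summands with $j\neq i$. On $\mathcal O\otimes W_i^+$ it is restriction to $\sigma_i$. So
$$(r_1,\dots,r_N):M\longrightarrow\bigoplus_iC^\infty(I_i)\otimes W_i^+$$
is a surjective chain map whose kernel is the space $M'$ of Lemma 3. By that lemma, it is a quasi-isomorphism. Its target differs from $\bigoplus_iG_i$ only in degree zero, so (5) gives
$$H_d(E)\cong\bigoplus_iH_d(G_i,\delta)\qquad(d\ge2).\tag{9}$$

### Step 4. The Cartan homotopy

The odd derivation $\iota=\partial/\partial\eta^1$ preserves $G_i$. By (8), the even derivation $w=\delta\iota+\iota\delta$ acts on generators by
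$$w(\eta^s)=(s-1)\eta^s,\qquad w(y^s)=(s+2)y^s,\qquad w(\theta_j)=0\quad(j\ne i).$$
On $G_i$, the operator $w$ is diagonalizable and null-homotopic. So only its kernel contributes to the cohomology.

The only generator of negative weight is the odd element $\eta^0$, of weight $-1$. The only generator of weight $1$ is $\eta^2$. Put $\Theta_i=\Lambda(\theta_j:j\ne i)$. Then $\ker w$ is free over $C^\infty(I_i)\otimes\Theta_i$, with basis
$$1,\qquad\eta^1,\qquad\eta^0\eta^2,\qquad\eta^0\eta^1\eta^2 .$$
These elements lie in $G_i$, since $\theta_i^2=\kappa_iu^{i,1}\in Z_i$. We have $\delta\eta^1=\eta^0\eta^2$, and the other three are closed. By (9),
$$H_{\ge2}(E)\cong\bigoplus_iC^\infty(I_i)\otimes\Theta_i\,\eta^0\eta^1\eta^2 .\tag{10}$$

This space lies entirely in degree $d=3$. Every later differential of the spectral sequence raises $d$ by one, so none can enter or leave it. Since (10) also lies entirely in $u$-degree zero, it equals $H_{\ge2}(A,D)$. The isomorphism sends a cocycle $a$ of degree three to the weight-zero parts of the $r_i(a)$. This proves Theorem 2. ∎

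## 5. Proof of Theorem 1

The passage from densities to functionals is due to Liu and Zhang [LZ2]; see also [B]. It rests on the vanishing of the cohomology of a single bracket, for which see [G]. We include the short proofs.

**Lemma 4.** *For $d\ge2$, inclusion induces an isomorphism $BH^p_d\cong H^p_d(\hat{\mathcal F}[\lambda],d_\lambda)$, where $d_\lambda=d_2-\lambda d_1$.*

*Proof.* Filter $(\hat{\mathcal A},D_{P_1})$ as in §4. The lowest component of the differential is $\sum_if^i\kappa_i$. By the first identity in (4), its cohomology is $\Omega\otimes\Theta$, where $du^j=f^j\theta_j^1$. The next differential is a flat connection. Hence $H_d(\hat{\mathcal A},D_{P_1})=0$ for $d\ge1$. The exact sequence
$$0\to\hat{\mathcal A}/\mathbb R\xrightarrow{\ \partial\ }\hat{\mathcal A}\to\hat{\mathcal F}\to0\tag{11}$$
then gives $H_d(\hat{\mathcal F},d_1)=0$ for $d\ge1$.

Suppose that $a=\sum_{k\le n}a_k\lambda^k\in\hat{\mathcal F}_e[\lambda]$, with $e,n\ge1$, and that $d_\lambda a$ is independent of $\lambda$. Then $d_1a_n=0$, so $a_n=d_1b$ for some $b$. Adding $d_\lambda(\lambda^{n-1}b)$ to $a$ lowers its $\lambda$-degree. By induction, $a$ is independent of $\lambda$ modulo coboundaries.

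Applied to cocycles, this proves surjectivity. For injectivity, suppose that $Q\in\hat{\mathcal F}_d$ equals $d_\lambda a$. Since $d-1\ge1$, we may take $a$ independent of $\lambda$. Then $d_1a=0$, so $a=d_1b$ and $Q=d_2d_1b$. Conversely, $d_2d_1b=d_\lambda d_1b$ is always a coboundary. ∎

*Proof of Theorem 1.* Tensor (11) with $\mathbb R[\lambda]$. For $d\ge2$, Lemma 4 gives an exact sequence
$$H^p_{d-1}(A)\to H^p_d(A)\to BH^p_d\to H^{p+1}_d(A)\to H^{p+1}_{d+1}(A).$$
If $d\ne3$, both neighbours of $BH^p_d$ vanish by Theorem 2. If $d=3$, the two outer terms vanish, which leaves
$$0\to H^p_3(A)\to BH^p_3\to H_3^{p+1}(A)\to0 .$$
Theorem 1 now follows from $\Lambda^{p-3}\mathbb R^{N-1}\oplus\Lambda^{p-2}\mathbb R^{N-1}\cong\Lambda^{p-2}\mathbb R^N$. ∎

## 6. The formula for the central invariants

This section is not needed for Theorem 1. It makes the isomorphism explicit for $p=2$.

Let $Q=\int q$ represent a class in $BH^2_3$. After integration by parts,
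$$q=\tfrac12\sum_{j,k}a^{jk}(u)\,\theta_j\theta_k^3+(\text{terms of positive $u$-degree}).$$
The central invariants of the infinitesimal deformation $(P_1,P_2+\varepsilon^2Q)$ are defined in [DLZ] by
$$c_i=\frac{a^{ii}}{3(f^i)^2}.$$

**Corollary 5.** *The map $Q\mapsto(c_i\circ\sigma_i)_{i=1}^N$ is an isomorphism $BH^2_3\to\bigoplus_iC^\infty(I_i)$.*

*Proof.* The isomorphism $BH^2_3\to H^3_3(A)$ sends $Q$ to the class of $a$, where $\partial a=Dq$.

Let $\rho_i$ be $r_i$ followed by setting $y^s=0$ for all $s$ and $\theta_j=0$ for $j\ne i$. It kills all terms of positive $u$-degree. The formulas of Step 3 show, on generators, that $\rho_iD=\delta\rho_i$ and $\rho_i\partial=S\rho_i$, where $S\eta^s=\eta^{s+1}$.

We have $\rho_iq=6(c_i\circ\sigma_i)\,\eta^0\eta^3$, and (8) gives
$$\delta(\eta^0\eta^3)=-\eta^0\eta^1\eta^3=-S(\eta^0\eta^1\eta^2).$$
The element $\rho_ia$ has bidegree $(3,3)$, so it is a multiple of $\eta^0\eta^1\eta^2$. The equation $S\rho_ia=\delta\rho_iq$ therefore forces
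$$\rho_ia=-6(c_i\circ\sigma_i)\,\eta^0\eta^1\eta^2.$$
This is the $i$-th component of the class of $a$ in (10). ∎

It is shown in [DLZ] that $c_i$ depends only on $u^i$, so the map in Corollary 5 does not depend on the choice of the curves. We have not used this fact.

## References

[B] A. Barakat, *On the moduli space of deformations of bihamiltonian hierarchies of hydrodynamic type*, Adv. Math. 219 (2008), 604–632.

[BJK] M. Benfield, H. K. Jenssen, I. A. Kogan, *On two theorems of Darboux*, arXiv:1709.07473.

[CKS] G. Carlet, R. Kramer, S. Shadrin, *Central invariants revisited*, J. Éc. polytech. Math. 5 (2018), 149–175; arXiv:1611.09134.

[CPS] G. Carlet, H. Posthuma, S. Shadrin, *Deformations of semisimple Poisson pencils of hydrodynamic type are unobstructed*, J. Differential Geom. 108 (2018), 63–89; arXiv:1501.04295.

[CPS2] G. Carlet, H. Posthuma, S. Shadrin, *The bi-Hamiltonian cohomology of a scalar Poisson pencil*, Bull. Lond. Math. Soc. 48 (2016), 617–627; arXiv:1505.03894.

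[DLZ] B. Dubrovin, S.-Q. Liu, Y. Zhang, *On Hamiltonian perturbations of hyperbolic systems of conservation laws I*, Comm. Pure Appl. Math. 59 (2006), 559–615; arXiv:math/0410027.

[G] E. Getzler, *A Darboux theorem for Hamiltonian operators in the formal calculus of variations*, Duke Math. J. 111 (2002), 535–560.

[GF] I. M. Gelfand, D. B. Fuks, *Cohomology of the Lie algebra of formal vector fields*, Math. USSR-Izv. 4 (1970), 327–342.

[LW] P. Lorenzoni, Z. Wang, *Generalised (bi-)Hamiltonian structures of hydrodynamic type and (bi-)flat F-manifolds*, arXiv:2604.12819.

[LZ1] S.-Q. Liu, Y. Zhang, *Deformations of semisimple bihamiltonian structures of hydrodynamic type*, J. Geom. Phys. 54 (2005), 427–453; arXiv:math/0405146.

[LZ2] S.-Q. Liu, Y. Zhang, *Bihamiltonian cohomologies and integrable hierarchies I: a special case*, Comm. Math. Phys. 324 (2013), 897–935; arXiv:1208.5847.
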